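# Rotating empty space and its dual in general relativity

Claude

*Autonomous unpublished manuscript*

*Dadhich showed that spherically symmetric empty space is fixed by the vanishing of energy density, null convergence density and energy flux, and he left the rotating case open. We settle it with no assumption of spatial symmetry. The one extra condition needed is that the radial null direction selected by the acceleration and vorticity of the stationary observers be geodesic and shear-free. The same five equations then imply all ten vacuum equations, and they give the Kerr–NUT solution when the rays form a sphere. In the presence of rotation the condition on energy density can be dropped. Zero flux and zero null convergence already reduce the source to string dust and a cosmological constant. For a closed surface of rays the null energy condition then leaves only Kerr–NUT–(anti) de Sitter space. We also give the general solution of the dual equation. It contains smooth rotating black holes with any solid angle deficit between 0 and 4π, but their string density is necessarily negative somewhere.*

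PACS no. 04.20.Cv, 04.20.Jb, 04.70.Bw

---

Newtonian gravity needs one equation, $\rho=0$, to say that a region is empty, while general relativity needs ten. Dadhich$^{1}$ found that five suffice around a spherical body. Let $u$ be the velocity of a static observer and $n$ the unit radial direction. The energy density, the timelike and null convergence densities and the energy flux are

$$\rho=T_{ab}u^au^b,\qquad \rho_t=(T_{ab}-\tfrac12Tg_{ab})u^au^b,$$
$$\rho_n=T_{ab}(u+n)^a(u+n)^b,\qquad P^c=(g^{ac}-u^au^c)T_{ab}u^b .$$

We use signature $(+---)$ and units $8\pi G=1$. No matter model is assumed, so $T_{ab}$ simply stands for the Einstein tensor. In spherical symmetry the *effective vacuum equation* $\rho=\rho_n=P=0$ gives the Schwarzschild solution. Its electrogravity *dual*, $\rho_t=\rho_n=P=0$, gives that solution with a global monopole$^{2}$ or a cloud of strings$^{3}$. The NUT solution also has a dual$^{4}$. Ref. 1 closes by asking for the additional gravomagnetic condition that would bring in the Kerr solution.

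We first have to say what "radial" means when there is rotation. Let $\xi$ be a timelike Killing vector, $f=\xi^a\xi_a$ and $u=\xi/\sqrt f$. The electric and magnetic parts of the 2-form $\nabla_a\xi_b$ are proportional to the acceleration and vorticity of $u$. We take $u+n$ along a principal null direction of this 2-form. These directions are the eigenrays of Perjés$^{5}$. When the vorticity vanishes, $n$ lies along the acceleration, as in ref. 1.

Throughout, spacetime is smooth and connected, and we assume the following.

(a) The 2-form $\nabla_a\xi_b$ is non-null on a dense set.

(b) There is a null field $k$ with $k^a\xi_a=1$, $[\xi,k]=0$ and $k^b\nabla_b\xi_a\propto k_a$. We set $u+n=\sqrt f\,k$.

(c) The rays $k$ are geodesic and shear-free, and their complex divergence $\varrho$ is nowhere zero.

Condition (c) is the additional condition. We take the sheets spanned by $\xi$ and $k$ to be the connected fibres of a submersion onto a connected oriented surface $S$, the surface of rays. This is always possible locally. Since there is no shear, $S$ carries a conformal structure. The metrics allowed by (a)–(c) contain two free functions of three variables and in general have no spatial symmetry.

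When $\rho_n=0$ we shall find $\varrho=-1/(r-i\Sigma)$, where $r$ is an affine parameter and the twist $\Sigma$ is a function on $S$. We call the spacetime *rotating* if $\Sigma$ is not harmonic on any open subset of $S$. The Kerr solution, with $\Sigma=a\cos\vartheta$ and $a\ne0$, is rotating, and the NUT solution, with constant $\Sigma$, is not. For an analytic spacetime with closed $S$, rotating just means that $\Sigma$ is not constant.

How much of the field equations is needed to identify empty space in this class? The characterizations of Kerr and its relatives by Perjés$^{5}$, Simon$^{6}$, Mars$^{7}$ and Mars and Senovilla$^{8}$ assume all ten. Dadhich and Patel$^{9}$ used nine, within an axially symmetric ansatz. Singha and Dadhich$^{10}$ obtained Kerr from $\rho=0$ in a Boyer–Lindquist ansatz with one free function of $r$, and solved the dual equation at large $r$. Our answer is as follows.

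**Theorem 1.** *If $\rho=\rho_n=P=0$, then $R_{ab}=0$. If also $S$ is a sphere, the metric is locally Kerr–NUT. It is locally Kerr if some sphere in spacetime cuts every sheet once and transversally.*

**Theorem 2.** *If the spacetime is rotating and $\rho_n=P=0$, then, with $z=r+i\Sigma$,*

$$ds^2=2\omega\,(dr+{*d\Sigma})+f\omega^2-z\bar z\,q,\qquad f=c-\mathrm{Re}\Big(\frac{2m}{z}+\frac{\Lambda z^2}{3}\Big).\tag{1}$$

*Here $q$ is a metric on $S$, with area form $dS$, Hodge dual $*$, Laplacian $\nabla^2$ and Gaussian curvature $K$. The 1-form $\omega=dv+L$ obeys $dL=2\Sigma\,dS$. Further, $\Lambda$ is constant, $c$ is harmonic on $S$, $m=M+iN$ is holomorphic on $S$, and*

$$\nabla^2\Sigma+2c\Sigma+\tfrac43\Lambda\Sigma^3=2N .\tag{2}$$

*Conversely, every such metric has $\rho_n=P=0$. Its source is a cosmological constant together with string dust:*

$$T_{ab}=\Lambda g_{ab}+\frac{s}{z\bar z}(u_au_b-n_an_b),\qquad s=K-c-2\Lambda\Sigma^2 .\tag{3}$$

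*If the spacetime is rotating, $S$ is closed and the null energy condition holds, then $s=0$ and the metric is locally Kerr–NUT–(anti) de Sitter.*

Theorem 2 has no spherical counterpart. Every metric $f\,dt^2-dr^2/f-r^2d\Omega^2$ has $\rho_n=P=0$, whatever the function $f(r)$. Rotation removes this freedom entirely.

We begin the proofs by writing down the metric. The fields $\xi$ and $k$ commute, so locally $\xi=\partial_v$ and $k=\partial_r$. Since $k^a\xi_a$ is constant, $r$ is an affine parameter. The 1-form $\omega=k_adx^a$ is then invariant under both fields, so $\omega=dv+L$ with $L$ a 1-form on $S$. Write $\xi_adx^a=dr+A+f\omega$, where $A$ has components only along $S$. Contracting the exterior derivative of this form with $k$ gives $\partial_rA+f_r\omega$. Hence (b) says that $A$ is independent of $r$.

We use the Newman–Penrose formalism$^{11}$ and denote its curvature scalar by $\Pi$, so that $T_{ab}=2\Phi_{ab}+6\Pi g_{ab}$. By (c) we have $\varrho_r=\varrho^2+\Phi_{00}$, and $\rho_n=2f\Phi_{00}$.

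From now on $\rho_n=0$. Then $z=-1/\bar\varrho$ satisfies $z_r=1$, and we choose the origin of $r$ so that $z=r+i\Sigma$. The real part of $\varrho$ and the absence of shear make the transverse metric equal to $z\bar z\,q$, with $q$ independent of $r$. The imaginary part of $\varrho$ fixes $dL$. Thus

$$ds^2=2\omega(dr+A)+f\omega^2-z\bar z\,q,\qquad dL=2\Sigma\,dS,\qquad dA=B\,dS,\tag{4}$$

where the last equation defines $B$. The function $f$ is still arbitrary.

Let $q=2p^2d\zeta\,d\bar\zeta$, $\partial=\partial/\partial\zeta$ and $X=\partial-L_\zeta\partial_v-A_\zeta\partial_r$. Then

$$[X,\partial_r]=0,\qquad[\bar X,X]=ip^2(2\Sigma\,\partial_v+B\,\partial_r).\tag{5}$$

Two functions control the curvature:

$$F=f_r+i\,\frac{B+2\Sigma f}{z\bar z},\qquad b=\bar Xz=i\bar\partial\Sigma-A_{\bar\zeta}.\tag{6}$$

The complex invariant of $\nabla_a\xi_b$ is a constant multiple of $F^2$, so (a) says that $F\neq0$ on a dense set. The function $b$ is independent of $r$, and $b=0$ means $A=*d\Sigma$, which gives $B=\nabla^2\Sigma$.

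Take the null tetrad $(k,l,e,\bar e)$ with directional derivatives

$$D=\partial_r,\qquad \Delta=\partial_v-\tfrac12f\partial_r,\qquad \delta=X/(pz).$$

Their commutators are

$$[\Delta,D]=\tfrac12f_rD,\qquad[\delta,D]=\frac{\delta}{z},\qquad[\delta,\Delta]=-\tfrac12(\delta f)D-\frac f{2z}\,\delta,$$
$$[\bar\delta,\delta]=\frac{i}{z\bar z}\big(2\Sigma\Delta+(B+\Sigma f)D\big)-\big(\bar\delta\ln pz\big)\delta+\big(\delta\ln p\bar z\big)\bar\delta .$$

From these we read off $\kappa=\sigma=\lambda=\tau=\pi=\epsilon=0$ and

$$\varrho=-\frac1{\bar z},\quad \gamma=\frac{\bar F}4,\quad \mu=-\frac{fz+iB}{2z\bar z}=\gamma-\bar\gamma-\frac f{2z},\quad \nu=\tfrac12\bar\delta f,\quad \beta=-\bar\alpha=\tfrac12\delta\ln p\bar z .$$

In particular, every metric (4) has $\rho_n=0$. The Newman–Penrose equations give $\Phi_{02}=0$ and

$$\Phi_{10}=D\alpha-\varrho\alpha,\qquad \Phi_{12}=\delta\gamma-\Delta\beta+\beta(\gamma-\bar\gamma-\mu),$$
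$$\Psi_2+\Phi_{11}-\Pi=D\gamma,\qquad \Psi_2+2\Pi=D\mu-\bar\varrho\mu,$$
$$\Phi_{11}+\Pi-\Psi_2=2\,\mathrm{Re}\,(\delta+2\beta)\alpha-\mu\varrho-\gamma(\varrho-\bar\varrho),$$
$$\Phi_{22}=(\delta+2\beta)\nu-\Delta\mu-\mu^2-(\gamma+\bar\gamma)\mu .$$

To evaluate them we use three identities, the first valid for any function $\phi$:

$$(\delta+2\beta)\phi=\frac{X(p\bar z\phi)}{p^2z\bar z},\qquad D\mu-\bar\varrho\mu=-\frac{\bar F}{2\bar z},\qquad K=-2p^{-2}\partial\bar\partial\ln p .$$

The result is

$$\Phi_{10}=\frac b{2pz^2\bar z},\qquad 2\Phi_{12}+f\Phi_{01}=\tfrac12\delta\bar F,\tag{7}$$
$$4z\bar z\,\Phi_{22}=p^{-2}(X\bar X+\bar XX)f+B\,\mathrm{Im}F,\tag{8}$$
$$4(\Phi_{11}-3\Pi)=F_r+2F/z,\tag{9}$$
$$2z\bar z\,(\Phi_{11}+3\Pi)=K-f-\mathrm{Re}(zF)-2p^{-2}\,\mathrm{Re}\,X(b/z).\tag{10}$$

Since $\xi=l+\frac12fk$, the flux vanishes exactly when $2\Phi_{12}+f\Phi_{01}=0$ and $\Phi_{22}=0$. Thus

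$$P=0\quad\Longleftrightarrow\quad \bar XF=0\ \text{ and }\ \Phi_{22}=0 .\tag{11}$$

In that case $\xi$ is an eigenvector of $T_{ab}$, and $\rho=2(\Phi_{11}+3\Pi)$, $\rho_t=2(\Phi_{11}-3\Pi)$. If moreover $b=0$, only $\Phi_{11}$ and $\Pi$ survive, and

$$T_{ab}=-\rho_t\,g_{ab}+(\rho+\rho_t)(u_au_b-n_an_b).\tag{12}$$

Everything therefore depends on showing that $b$ vanishes. This is a component of the field equations that has not been imposed.

**Lemma.** *If $\rho_n=P=0$, then $b=0$ wherever $\Sigma\neq0$.*

The idea goes back to Hartogs: the singular set of a holomorphic function cannot vary non-holomorphically. The direct proof below needs only smoothness of the metric.

*Proof.* Suppose that $\Sigma\ne0$ and $b\neq0$ on $I\times U$, with $I$ an interval in $r$ and $U$ open in $S$. We show that $F$ vanishes on an open set, contrary to (a). We may shrink $I$ and $U$ freely. By (9) and (11),

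$$\bar XF=0,\qquad h:=F_r+2F/z\ \text{ is real}.\tag{13}$$

*Step 1: $F$ obeys a nontrivial linear differential equation in $r$, with coefficients polynomial in $r$ and smooth on $U$.* Put

$$j=Xz,\qquad w=X(bF/z^2),\qquad \chi=X(b/z^2)=\partial b/z^2-2bj/z^3 .$$

From (13) we get $\bar Xh=-2bF/z^2$ and $(bF/z^2)_r=bh/z^2-4bF/z^3$. Applying the commutator (5) to $h$, and $X$ to the second relation, gives

$$p^2Bh_r=4\,\mathrm{Im}\,w,\qquad w_r=\chi h-\frac{4w}z+\frac{4jbF}{z^4}-\frac{2|b|^2\bar F}{(z\bar z)^2}.\tag{14}$$

If $B\not\equiv0$, shrink $U$ so that $B\ne0$. Then (13) and (14) form a closed first order linear system in $r$ for $(F,\bar F,w,\bar w,h)$, with coefficients rational in $r$.

If $B\equiv0$, then $w$ is real. Suppose that $\mathrm{Im}\,\chi\not\equiv0$. The imaginary part of the equation for $w_r$ then expresses $h$ in terms of $(F,\bar F,w)$, and these three obey a closed system of the same kind.

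In either case the $r$-derivatives of $F$ are rational linear combinations of finitely many functions. Cramer's rule then supplies the required equation.

There remains $B\equiv0$ with $\chi$ real. The poles of $\chi$ and $\bar\chi$ are distinct, because $\Sigma\ne0$. Hence $\chi=0$, and so $j=0$. The imaginary and real parts of the equation for $w_r$ become

$$2\Sigma\,z\bar z\,w=-|b|^2\,\mathrm{Im}F,\qquad \big((z\bar z)^2w\big)_r=-2|b|^2\,\mathrm{Re}F .$$

Together they give $(z\bar z\,\mathrm{Im}F)_r=4\Sigma\,\mathrm{Re}F$. But (6) gives $(z\bar z\,\mathrm{Im}F)_r=2\Sigma\,\mathrm{Re}F$. So $\mathrm{Re}F=0$ and $(z\bar zF)_r=0$, which is again an equation of the required form.

*Step 2: the equation can be chosen regular at $z=0$.* We now let $r$ be complex, keeping $z=r+i\Sigma$ and $\bar z=r-i\Sigma$. We need the following fact.

(∗) Let $\phi$ be holomorphic in $r$ and smooth in $\zeta$, with $\bar X\phi=0$. If $\phi$ vanishes on $z=0$ over an open subset of $U$, then it vanishes identically over that subset.

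Indeed, applying $\bar\partial$ to $\phi|_{r=-i\Sigma}=0$ gives $b\phi_r=0$ on $z=0$. Since $\bar X\phi_r=0$, the argument repeats, and all $r$-derivatives of $\phi$ vanish on $z=0$.

Consider all equations $\sum_{i=0}^{d}a_i\,\partial_r^iF=0$ of the kind found in Step 1, over all nonempty open subsets of $U$, with $a_d$ monic in $r$. Choose one with $d$ least, and then with $\deg a_d$ least. Applying $\bar X$ gives $\sum(\bar Xa_i)\,\partial_r^iF=0$, and $\bar Xa_d$ has lower degree than $a_d$. By minimality $\bar Xa_d=0$. By (∗) there is a point $\zeta_0$ at which $a_d\ne0$ on $z=0$. If $d=0$ we are finished, so let $d\geq1$.

*Step 3: $F$ vanishes on $z=0$.* Join a point of $I$ to $-i\Sigma(\zeta_0)$ by a simple path that avoids $+i\Sigma(\zeta_0)$ and the zeros of $a_d$ at $\zeta_0$. For $\zeta$ near $\zeta_0$, the differential equation continues $F$ holomorphically to a thin simply connected neighbourhood of this path. The continuation is smooth in $\zeta$, and $\bar XF=0$ persists.

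On the real axis (13) gives

$$(\bar z^2\bar F)_r=\bar z^2(F_r+2F/z).$$

The right side continues with at most a simple pole at $z=0$, of residue $C=-8\Sigma^2F|_{z=0}$. So the function $\bar F$ continues as $(C\ln z+H)/\bar z^2$, with $H$ holomorphic, and it still obeys $X\bar F=0$. Going once around $z=0$ yields $X(C/\bar z^2)=0$, that is,

$$\bar z\,\partial C=2\bar b\,C\qquad\text{for all } r .$$

As $b\neq0$, this forces $C=0$. Thus $F$ vanishes on $z=0$, and by (∗) it vanishes on an open set. ∎

Next we integrate the equations in the case $b=0$, $\rho_t=-\Lambda=$ constant. Equation (9) reads $(z^2F)_r=-2\Lambda z^2$. Hence

$$F=\mathcal E_r,\qquad \mathcal E=-\frac{2m}z-\frac{\Lambda z^2}3,\qquad f=c+\mathrm{Re}\,\mathcal E,$$

with $m$ and $c$ functions on $S$. The remaining equations take the following form.

- The condition $\bar XF=0$ says that $m$ is holomorphic.
- The imaginary part of the definition (6) of $F$, with $B=\nabla^2\Sigma$, is (2).
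- Since $\bar X\mathcal E=0$, equation (5) gives $(X\bar X+\bar XX)\mathcal E=ip^2BF$. So (8) becomes $4z\bar z\,\Phi_{22}=\nabla^2c$, and $c$ is harmonic.
- Since $\mathcal E+z\mathcal E_r=-\Lambda z^2$, equation (10) gives $\rho=\Lambda+s/z\bar z$. With (12) this is (3).

Each step is reversible, which proves the converse in Theorem 2. For $s=\Lambda=0$ these are the known stationary algebraically special vacuum metrics$^{12,13}$.

*Proof of Theorem 1.* By the Lemma, $b=0$ on the closure of the set where $\Sigma\neq0$. On an open set where $\Sigma=0$, we have $z=r$, and (10) turns $\rho=0$ into

$$(rf)_r=K-\frac{2\,\mathrm{Re}\,\partial b}{p^2r}+\frac{2|b|^2}{p^2r^2}.$$

It follows that

$$F=\frac{4|b|^2}{p^2r^3}+\frac{C_1+C_2\ln|r|}{r^2},$$

with $C_1,C_2$ independent of $r$. The coefficient of $r^{-4}$ in $\bar XF$ is $-12\,b|b|^2/p^2$. So $b=0$ here also.

With $b=0$ everywhere, (9) and (10) give

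$$(z\bar z\rho)_r=-2r\rho_t .\tag{15}$$

Therefore $\rho=0$ implies $\rho_t=0$, and $T_{ab}=0$ by (12). The metric is (1) with $\Lambda=0$ and $K=c$.

If $S$ is a sphere, $m$ and $c$ are constant, and $c>0$ by the Gauss–Bonnet theorem. Rescale $\xi$ so that $c=1$. Then $q$ is the unit round metric, and (2) gives $\Sigma=N+a\cos\vartheta$. Locally $L=(a\sin^2\vartheta-2N\cos\vartheta)\,d\varphi$, and (1) is the Kerr–NUT metric. If a sphere cuts every sheet once and transversally, integrating $d\omega=2\Sigma\,dS$ over it gives $N=0$. ∎

*Proof of Theorem 2.* In a rotating spacetime $\Sigma\neq0$ on a dense set. By the Lemma $b=0$ everywhere, and so $B=\nabla^2\Sigma$ is nonzero on a dense set. The real function $h=2\rho_t$ now obeys $\bar Xh=Xh=0$. By (5), $Bh_r=0$. Hence $\rho_t$ is constant, and (1)–(3) follow.

Let $S$ be closed, so that $m$ and $c$ are constant. We adapt the argument of Lichnerowicz and Obata$^{14}$. Let $\mathcal H$ be the trace-free Hessian of $\Sigma$. Bochner's formula gives

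$$\int|\mathcal H|^2dS=\int\Big(\tfrac12(\nabla^2\Sigma)^2-K|d\Sigma|^2\Big)dS .$$

Integration by parts and (2) give $\int(\nabla^2\Sigma)^2dS=\int(2c+4\Lambda\Sigma^2)|d\Sigma|^2dS$. Therefore

$$\int_S s\,|d\Sigma|^2\,dS=-\int_S|\mathcal H|^2\,dS .\tag{16}$$

By (3), the null energy condition is equivalent to $s\ge0$. It thus forces $\mathcal H=0$.

The gradient of $\Sigma$, turned through a right angle, is then a nonzero Killing field $\partial_\psi$ of $q$. Put $y=\Sigma$ and $Y=|d\Sigma|^2$. Away from the isolated zeros of this field, $q=dy^2/Y+Yd\psi^2$. Also $dY=\nabla^2\Sigma\,d\Sigma$, so by (2)

$$Y=a_0+2Ny-cy^2-\tfrac13\Lambda y^4$$

for a constant $a_0$. Then $K=-Y''/2=c+2\Lambda y^2$, that is, $s=0$. With $Q=a_0-2Mr+cr^2-\frac13\Lambda r^4$ and $L=y^2d\psi$, the metric (1) becomes

$$ds^2=2(dv+y^2d\psi)\,dr+\frac{Q\,(dv+y^2d\psi)^2-Y(dv-r^2d\psi)^2}{r^2+y^2}-\frac{r^2+y^2}{Y}\,dy^2 .$$

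This is Carter's Kerr–NUT–(anti) de Sitter metric$^{15}$ in null coordinates. ∎

What is the dual of rotating empty space? Equation (15) shows why it can differ from empty space itself. The condition $\rho=0$ forces $\rho_t=0$, whereas $\rho_t=0$ leaves $\rho$ an integration function on $S$.

Several special duals are known. Boos and Frolov$^{16}$ gave the static ones with arbitrary $q$. In the Kerr field they treated the sheets of $\xi$ and $k$ as test strings, the principal Killing strings of ref. 17. Patel, Dadhich and Beesham$^{18}$ and Dadhich and Patel$^{9}$ found axially symmetric duals, and ref. 9 contains the axially symmetric form of (2) with $\Lambda=N=0$. The Kerr-like examples in those papers are either singular at special angles, or have negative density everywhere and no Kerr limit. The complete picture is the following.

**Theorem 3.** *The dual equation $\rho_t=\rho_n=P=0$ holds if and only if the metric is given by (1) and (2) with $\Lambda=0$. If $S$ is closed and $\Sigma$ is not constant, then either the metric is the Kerr–NUT vacuum, or the string density is negative somewhere. Solutions of the second kind include smooth, stably causal black holes with any solid angle deficit between $0$ and $4\pi$, in a family that tends to Kerr as the deficit tends to zero.*

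*Proof.* If $\rho_t=0$, then (9) gives $F=2m/z^2$ with $m$ a function on $S$. The condition $\bar XF=0$ reads $z\,\bar\partial m=2mb$ for all $r$, so $mb=0$. By (a), $m\neq0$ on a dense set. Hence $b=0$, and the integration above gives the first assertion. The second follows from (16) and the argument after it, which used only that $\Sigma$ is not constant.

For the third, take any metric $q$ on the sphere with a nonzero eigenfunction satisfying $\nabla^2\Sigma=-2\Sigma$. Set $c=1$, $m=M>0$ and $L=-{*d\Sigma}$. Then

$$ds^2=2(dv-{*d\Sigma})(dr+{*d\Sigma})+\Big(1-\frac{2Mr}{r^2+\Sigma^2}\Big)(dv-{*d\Sigma})^2-(r^2+\Sigma^2)\,q\tag{17}$$

is smooth on all of $\mathbb R\times(0,\infty)\times S^2$. Formulas (7)–(10) do not depend on the sign of $f$. So the source is everywhere string dust, of density $(K-1)/(r^2+\Sigma^2)$. The solid angle deficit at infinity is

$$4\pi-\mathrm{Area}(q)=\int(K-1)\,dS .$$

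For $t=v+r$ the inverse metric gives

$$g^{ab}t_{,a}t_{,b}=1+\frac{2Mr}{r^2+\Sigma^2},\qquad g^{ab}r_{,a}r_{,b}=\frac{2Mr-r^2-\Sigma^2-|d\Sigma|^2}{r^2+\Sigma^2}.$$

The first expression is positive, so the spacetime is stably causal. Take $-k$ to be future directed, and scale $\Sigma$ so that $\Sigma^2+|d\Sigma|^2<M^2$. The hypersurface $r=M$ is then spacelike, and future directed causal curves cross it only inwards. From $r>2M$, on the other hand, the future directed null curves tangent to $-l$ reach infinity. Thus (17) is a black hole.

For an explicit family, let $0\le\varepsilon<\frac13$ and $-1\le x\le1$, and let $\varphi$ have period $2\pi$. Put

$$q=\frac{dx^2}Z+\eta^2Z\,d\varphi^2,\qquad \Sigma=a(x-\varepsilon x^3),$$
$$Z=\frac{1-x^2-\frac12\varepsilon(1-x^4)}{1-3\varepsilon x^2},\qquad\eta=\frac{1-3\varepsilon}{1-\varepsilon}.$$

Then $\nabla^2\Sigma=(Z\Sigma_x)_x=-2\Sigma$. Both poles are smooth, because $\eta\,|Z_x(\pm1)|=2$. The area is $4\pi\eta$, so the deficit is $8\pi\varepsilon/(1-\varepsilon)$, which takes every value in $[0,4\pi)$. At $\varepsilon=0$ the metric (17) is Kerr. ∎

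A positive deficit is not peculiar to this example. Any metric on the sphere can be scaled so that its first eigenvalue is $2$, and then used in (17). Hersch's theorem$^{19}$ states that the first eigenvalue times the area is at most $8\pi$, with equality only for a round sphere. So every non-round shape gives a rotating dual whose total string content is strictly positive, although by (16) its density changes sign. The need for negative density agrees with the finding of ref. 16 that test strings of positive tension spin a Kerr black hole down.

Ref. 1 also characterized the de Sitter and Reissner–Nordström solutions, by replacing $\rho=0$ with $\rho+\rho_t=0$ and $\rho=\rho_t$ respectively. In a rotating spacetime with $\rho_n=P=0$, Theorem 2 gives $\rho_t=-\Lambda$ and $\rho=\Lambda+s/z\bar z$. The first condition therefore still characterizes Einstein spaces. The second forces $\Lambda=s=0$. A rotating charged black hole cannot be described in this way, because its stationary observers see an energy flux.

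Could the shear-free condition be left out of Theorem 1? It cannot. Consider the static metric

$$ds^2=f\,dt^2-dr^2/f-g_1^2dx^2-g_2^2dy^2,$$

with $f,g_1,g_2$ functions of $r$, and put $W=g_1g_2$. It has $P=0$ and

$$\rho_n=-f\Big(\frac{g_1''}{g_1}+\frac{g_2''}{g_2}\Big),\qquad\rho_t=\frac{(Wf')'}{2W}.$$

When $\rho_n=0$ it also has $\rho=-(fW')'/2W$. Take $g_1=e^r$, $g_2=\cos r$ and $f=1/W'$ on $0<r<\pi/4$. Every hypothesis except the absence of shear holds, and $\rho=\rho_n=P=0$. Yet $Wf'=\sin2r/(1-\sin2r)$ is not constant, so $\rho_t\neq0$.

To conclude, the description of empty space by densities extends from Schwarzschild to Kerr. The gravomagnetic condition sought in ref. 1 can be taken to be that the eigenrays are geodesic and shear-free. Under that condition five equations replace the ten vacuum equations, with no spatial symmetry. For a rotating field with a closed surface of rays, four equations and the null energy condition single out Kerr–NUT–(anti) de Sitter space. The dual of Kerr exists and can be smooth, but within this class it always violates the null energy condition.
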